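# A short proof of superconvergence in Wiener chaoses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herry, Malicet and Poly proved that, in a fixed Wiener chaos, convergence in law to a Gaussian forces the densities and all their derivatives to converge uniformly, and forces the negative moments of the Malliavin gradient to be eventually bounded. We give a short and elementary proof. Weyl differencing reduces the question to a multilinear form in independent Gaussian vectors. The logarithm of the characteristic function of such a form is convex in the covariance of each vector. Jensen's inequality therefore lets us pass to empirical covariances of bounded rank, where one variance bound suffices. The argument gives explicit constants, ignores the lower chaoses, and allows slowly growing degrees. We also recover the multivariate theorem.

## 1. Introduction

### 1.1. Summary of the results

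For sums of independent variables, local limit theorems rest on the factorization of the characteristic function. A polynomial in Gaussian variables has no such factorization in general. Herry, Malicet and Poly [HMP] discovered that its law nevertheless becomes smooth as it approaches the Gaussian, provided the polynomial lies in a Wiener chaos.

Let $\mathcal W_m$ be the $m$-th Wiener chaos, $\mathsf J_m$ the projection onto it, and $\mathcal W_{\le m}=\bigoplus_{j\le m}\mathcal W_j$. Set $\Gamma[F]=\|\mathsf DF\|^2$, where $\mathsf D$ is the Malliavin derivative. We write $\varphi$ for the standard Gaussian density and $d_{\mathrm{FM}}$ for the Fortet–Mourier distance, which metrizes convergence in law. The space $\mathscr C^q$ consists of functions with bounded continuous derivatives up to order $q$, normed by the sum of their supremum norms.

**Theorem 1** ([HMP, Theorems 1–3]). *Let $m\ge1$.*

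*(a) For every $q\in\mathbb N$ there are $\delta,C>0$ such that each $F\in\mathcal W_m$ with $d_{\mathrm{FM}}(F,\mathcal N(0,1))\le\delta$ has a density $f\in\mathscr C^q$ with $\|f\|_{\mathscr C^q}\le C$.*

*(b) A sequence $(F_n)\subset\mathcal W_m$ converges in law to $\mathcal N(0,1)$ if and only if, for every $q\in\mathbb N$, $F_n$ has a density $f_n\in\mathscr C^q$ for large $n$ and $\|f_n-\varphi\|_{\mathscr C^q}\to0$.*

*(c) In that case, $\limsup_n\mathbf E[\Gamma[F_n]^{-q}]<\infty$ for every $q\in\mathbb N$.*

We derive all three statements from one inequality. For integers $m,q\ge1$, put
$$\delta_{m,q}=\tfrac38\,(2^{m+2}q)^{2-2m}.$$

**Theorem 2.** *Let $F\in\mathcal W_{\le m}$ satisfy $\mathbf E[(\mathsf J_mF)^2]=1$ and $\mathbf E[(\mathsf J_mF)^4]<3+\delta_{m,q}$. Then*
$$\max\Big\{\big|\mathbf E\,e^{itF}\big|,\ \mathbf E\,e^{-t^2\Gamma[F]/2}\Big\}\le\Big(\frac{8^mq}{t^2}\Big)^{q/2},\qquad t\ne0.$$

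The proofs of Theorems 1 and 2 occupy Sections 4–6. From the theory of Wiener chaoses they use only the basic properties of Hermite polynomials and hypercontractivity.

### 1.2. Overview of related results

#### 1.2.1. Fourth moments on the Wiener space

- [NuP] Nualart and Peccati show that normal convergence in a fixed chaos is equivalent to convergence of the second and fourth moments. We need only the easy direction.
- [NP1, NP2] Nourdin and Peccati make this quantitative by bounding the variance of $\Gamma[F]$ by the fourth cumulant. This is inequality (6) below.
- [Le, ACP] Ledoux, and Azmoodeh, Campese and Poly, give spectral proofs of that bound. We reproduce the short argument.

#### 1.2.2. Negative moments of the Malliavin gradient

- [Po] Poly proves regularization in the second chaos and obtains partial results in the third.
- [HMP] This is the closest work, and the only proof of Theorem 1 in arbitrary degree that we know of. We borrow two of its devices. One is differentiation in independent Gaussian directions, which [HMP] traces to Bouleau, together with the resulting Fourier–Laplace identity. The other is compression by a Gaussian matrix with few columns.
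- [Ka] Kane proves a structure theorem for Gaussian polynomials whose gradient is often small. He too passes to the tensor of top-order derivatives, but by anticoncentration estimates.
- [Mo] Moldavskaya obtains all negative moments for Hermite processes, where there is no Gaussian limit. Her proof is an induction on the degree that uses sphere nets and Malliavin integration by parts at each step.
- [ENP, CCL] Ebina, Nourdin and Peccati, and Chen, Chen and Liu, identify the optimal Sobolev rates for scalars and for vectors respectively. The second paper takes the multivariate theorem of [HMP] as an input.

#### 1.2.3. Differencing and random subspaces

Lemma 8 is Weyl's differencing inequality. Its use for characteristic functions is classical; see Götze, Prokhorov and Ulyanov [GPU].

Two other ideas lie behind Section 4, although we use no result from them. Over finite fields, minus the logarithm of the bias of a multilinear form is called its analytic rank, and it does not increase under restriction to subspaces [Lo]. In convex geometry, small ball estimates are closely tied to random sections and projections [KV, Pa]. We have not found Proposition 6 in the literature.

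### 1.3. Further results

#### 1.3.1. Sums of chaoses

Theorem 2 assumes nothing about the lower chaoses. This gives [HMP, Theorem 9] without its hypothesis of boundedness in $L^2$.

**Corollary 3.** *Let $(F_n)\subset\mathcal W_{\le m}$ be such that $\mathsf J_mF_n\to\mathcal N(0,1)$ in law. Then $\limsup_n\mathbf E[\Gamma[F_n]^{-q}]<\infty$ for every $q\in\mathbb N$.*

#### 1.3.2. Random vectors

The Malliavin matrix of $\vec F=(F_1,\dots,F_d)$ is $\Gamma(\vec F)=(\langle\mathsf DF_i,\mathsf DF_j\rangle)_{i,j}$. The next statement contains [HMP, Theorems 4, 8 and 11].

**Theorem 4.** *Let $m_1,\dots,m_d\ge1$, and let $(\vec F_n)\subset\prod_i\mathcal W_{\le m_i}$ be bounded in $L^2$. Assume that $(\mathsf J_{m_i}F_{n,i})_{i\le d}\to\mathcal N(0,I_d)$ in law. Then*
$$\limsup_n\mathbf E\big[(\det\Gamma(\vec F_n))^{-q}\big]<\infty,\qquad q\in\mathbb N.$$
*If also $\vec F_n\to\mathcal N(0,I_d)$ in law, then the densities converge to the Gaussian density in $W^{q,p}(\mathbb R^d)$ for all $q\in\mathbb N$ and $p\in[1,\infty]$.*

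### 1.4. Scheme of the proof

Differentiating $F$ in $m$ independent Gaussian directions and normalizing produces a multilinear form $S=T(G_1,\dots,G_m)$.

**Decoupling.** The second moment of $S$ equals that of $\mathsf J_mF$, and its fourth moment is no larger (Lemma 7). Its characteristic function controls both quantities in Theorem 2 (Lemma 8).

**Sampling the covariances.** By convexity, $\log\mathbf E\,e^{itS}$ can only increase on average when the covariance of $G_j$ is replaced by the empirical covariance of $k$ samples. We do this for all $j<m$. If $\mathbf ES^4$ is close to $3$, then with probability at least $1/2$ the new characteristic function is dominated by the Laplace transform of a product of $\chi^2_k$ variables. This transform decays like a high power of $1/t$.

**The role of the logarithm.** If we averaged characteristic functions, the bad samples would leave an additive error that does not decay in $t$. We average their logarithms, which are nonpositive, so discarding the bad samples only halves the exponent.

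**Comparison with [HMP].** The original proof is an induction on the degree that alternates between scalar and vector statements. It uses sphere nets, spectral remainders of the Hessian, a central limit theorem for directional derivatives, multivariate Malliavin–Stein bounds and Malliavin's density criterion. Our proof of Theorem 1 needs none of these. The density criterion appears once, for the last assertion of Theorem 4.

## 2. Application: explicit constants and growing degrees

The problems of finding explicit constants and of letting the degree diverge are raised in [HMP]. Theorem 2 gives a partial answer to both. We do not optimize the rate.

**Corollary 5.** *Let $q\in\mathbb N$, and let $F\in\mathcal W_m$ have unit variance and $\kappa:=\mathbf EF^4-3<\delta_{m,q+2}$. Then $F$ has a density $f\in\mathscr C^q$, and*
$$\|f^{(q)}-\varphi^{(q)}\|_\infty\le M\kappa^{1/(2q+4)},\qquad M:=\big(8^m(q+2)\big)^{(q+2)/2}.$$
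*In particular, if $F_n\in\mathcal W_{m_n}$ have unit variance and $(\mathbf EF_n^4-3)^{1/m_n^2}\to0$, then $\|f_n-\varphi\|_{\mathscr C^q}\to0$ for every $q$.*

*Proof.* Let $\phi(t)=\mathbf E\,e^{itF}$. Gaussian integration by parts gives $\phi'(t)=-\frac tm\mathbf E[\Gamma[F]e^{itF}]$. Integrating the derivative of $e^{t^2/2}\phi(t)$ and using (6), which extends to $\mathcal W_m$ by density, we get
$$|\phi(t)-e^{-t^2/2}|\le\mathbf E\big|1-\Gamma[F]/m\big|\le\sqrt\kappa .$$
We may therefore assume $\kappa>0$. By Theorem 2, $|\phi(t)|\le M|t|^{-q-2}$, and $e^{-t^2/2}$ obeys the same bound. Fourier inversion gives $f\in\mathscr C^q$ and, for every $R>0$,
$$\pi\|f^{(q)}-\varphi^{(q)}\|_\infty\le R^{q+1}\sqrt\kappa+2M/R .$$
Take $R=\kappa^{-1/(2q+4)}$. The last assertion follows because, for fixed $q$, both $\log M$ and $\log(1/\delta_{m,q+2})$ are $O(m^2)$. ∎

## 3. Prolegomena on Wiener chaoses

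### 3.1. Chaoses and derivatives

The facts in this subsection can be found in [NP2, Chapter 2] or [Nu, Chapter 1].

Let $N_1,N_2,\dots$ be independent standard Gaussian variables. The chaos $\mathcal W_m$ is the closed span in $L^2$ of the products of Hermite polynomials $\prod_iH_{k_i}(N_i)$ with $\sum_ik_i=m$. A *polynomial* always depends on finitely many variables $N=(N_1,\dots,N_K)$. The polynomials of degree at most $m$ form a dense subspace of $\mathcal W_{\le m}$.

For a polynomial $F$ we have $\mathsf DF=\nabla F$, and we write $\mathsf D_xF=x\cdot\nabla F$. Let $\mathsf L=\Delta-N\cdot\nabla$. Then $\mathbf E[\nabla F\cdot\nabla P]=-\mathbf E[P\,\mathsf LF]$ for every polynomial $P$. If $F\in\mathcal W_m$, then $\mathsf LF=-mF$ and $\mathsf D_xF\in\mathcal W_{m-1}$.

The operator $\mathsf D$ extends continuously to $\mathcal W_{\le m}$, and hypercontractivity gives
$$\|F\|_p+\|\Gamma[F]^{1/2}\|_p\le C_{m,p}\|F\|_2,\qquad F\in\mathcal W_{\le m},\quad p<\infty. \tag{1}$$

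### 3.2. Convergence of moments

For $(F_n)\subset\mathcal W_m$,
$$F_n\to\mathcal N(0,1)\text{ in law}\quad\Longrightarrow\quad\mathbf EF_n^2\to1\ \text{ and }\ \mathbf EF_n^4\to3. \tag{2}$$
Indeed, (1) and the Paley–Zygmund inequality give $\mathbf P(F_n^2\ge\frac12\mathbf EF_n^2)\ge c_m>0$. A tight sequence is thus bounded in $L^2$, hence in $L^8$, and (2) follows by uniform integrability.

### 3.3. Gaussian identities

Let $Y\sim\mathcal N(0,\Sigma)$ and $G\sim\mathcal N(0,I_K)$ be independent of a random vector $w\in\mathbb R^K$. Conditioning on $w$ gives
$$\mathbf E\,e^{itY\cdot w}=\mathbf E\,e^{-t^2w\cdot\Sigma w/2},\qquad\mathbf E(G\cdot w)^2=\mathbf E|w|^2,\qquad\mathbf E(G\cdot w)^4=3\,\mathbf E|w|^4. \tag{3}$$
From now on, $G,G_1,G_2,\dots$ are independent standard Gaussian vectors in $\mathbb R^K$, independent of $N$. A subscript on $\mathbf E$ indicates the variables being integrated.

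## 4. Multilinear forms

The following proposition is the core of the proof.

**Proposition 6.** *Let $m\ge2$ and $p\ge1$ be integers, let $T$ be a real $m$-linear form on $\mathbb R^K$, and set $S=T(G_1,\dots,G_m)$. If $\mathbf ES^2=1$ and $\mathbf ES^4\le3+\frac38(4p)^{2-2m}$, then*
$$0<\mathbf E\,e^{itS}\le\Big(\frac{2^mp}{t^2}\Big)^{p/2},\qquad t\neq0.$$

*Proof.* Fix $t\ne0$, and set $k=4p$ and $r=m-1$. Write $T(x_1,\dots,x_m)=v(x_1,\dots,x_r)\cdot x_m$, where $v$ is $r$-linear with values in $\mathbb R^K$. By (3), the variable $V=|v(G_1,\dots,G_r)|^2$ satisfies $\mathbf EV=1$ and $3\mathbf EV^2=\mathbf ES^4$. Hence
$$\mathbf E(V-1)^2\le\tfrac18k^{-2r}. \tag{4}$$

*Step 1: convexity.* Given positive semidefinite matrices $\Sigma_1,\dots,\Sigma_r$, take independent vectors $Y_j\sim\mathcal N(0,\Sigma_j)$, independent of $G_m$. Define
$$\Lambda(\Sigma_1,\dots,\Sigma_r)=\log\mathbf E\,e^{itT(Y_1,\dots,Y_r,G_m)}=\log\mathbf E\,e^{-t^2|v(Y_1,\dots,Y_r)|^2/2},$$
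where the two expectations agree by (3) and so are positive. The function $\Lambda$ is continuous and nonpositive. It is bounded below by $-\frac{t^2}2\mathbf E|v(Y_1,\dots,Y_r)|^2$, which is a polynomial in the entries of the $\Sigma_j$.

For each $j\le r$, multilinearity gives $T(Y_1,\dots,Y_r,G_m)=Y_j\cdot w_j$, where $w_j$ is a function of the other vectors. By (3),
$$\Lambda(\Sigma_1,\dots,\Sigma_r)=\log\mathbf E\,e^{-t^2w_j\cdot\Sigma_jw_j/2}.$$
The exponent is linear in $\Sigma_j$, and the law of $w_j$ does not depend on $\Sigma_j$. By Hölder's inequality, $\Lambda$ is therefore convex in each $\Sigma_j$ separately.

Let $X_1,\dots,X_r$ be independent $K\times k$ matrices with independent standard Gaussian entries. The matrices $\widehat\Sigma_j=X_jX_j^{\mathsf T}/k$ are independent with mean $I_K$. Jensen's inequality, applied to one argument at a time, yields
$$\log\mathbf E\,e^{itS}=\Lambda(I_K,\dots,I_K)\le\mathbf E\,\Lambda(\widehat\Sigma_1,\dots,\widehat\Sigma_r). \tag{5}$$

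*Step 2: half of the samples are good.* Equip $(\mathbb S^{k-1})^r$ with the uniform probability $\sigma$, and consider on it the random function
$$Q(a_1,\dots,a_r)=|v(X_1a_1,\dots,X_ra_r)|^2-1 .$$
Let $\mathcal Q\subset L^2(\sigma)$ be the span of the products $\prod_jQ_j(a_j)$, where the $Q_j$ are quadratic forms on $\mathbb R^k$. Then $\dim\mathcal Q\le k^{2r}$, and $Q\in\mathcal Q$ because $1=\prod_j|a_j|^2$.

If $(e_i)$ is an orthonormal basis of $\mathcal Q$, the function $\sum_ie_i^2$ does not depend on the choice of basis. It is thus invariant under rotations of each sphere, so it is constant and equal to $\dim\mathcal Q$. By Cauchy–Schwarz,
$$\max Q^2\le k^{2r}\int Q^2\,d\sigma .$$
For each fixed $a$, the variable $Q(a)$ has the law of $V-1$. So (4) gives $\mathbf E\max Q^2\le\frac18$. By Markov's inequality, the event $A=\{\max|Q|\le\frac12\}$ has probability at least $\frac12$. On $A$, homogeneity gives
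$$|v(X_1z_1,\dots,X_rz_r)|^2\ge\tfrac12\prod_j|z_j|^2\qquad\text{for all }z_1,\dots,z_r\in\mathbb R^k .$$

*Step 3: conclusion.* Given the $X_j$, the law $\mathcal N(0,\widehat\Sigma_j)$ is that of $X_jZ_j/\sqrt k$, where the $Z_j$ are independent standard Gaussian vectors in $\mathbb R^k$. We use the elementary bounds
$$e^{-x}\le\Big(\frac p{2x}\Big)^p\quad(x>0),\qquad\mathbf E\Big[\Big(\frac k{|Z_j|^2}\Big)^p\Big]=\prod_{i=1}^p\frac k{k-2i}\le2^p .$$
On $A$, they give
$$e^{\Lambda(\widehat\Sigma_1,\dots,\widehat\Sigma_r)}\le\mathbf E_Z\exp\Big(-\frac{t^2}4\prod_j\frac{|Z_j|^2}k\Big)\le\Big(\frac{2p}{t^2}\Big)^p2^{pr}=\Big(\frac{2^mp}{t^2}\Big)^p=:B .$$
If $B\ge1$, the proposition is trivial. Otherwise, since $\Lambda\le0$ off $A$, inequality (5) gives $\log\mathbf E\,e^{itS}\le\mathbf P(A)\log B\le\frac12\log B$. ∎

## 5. The sharp operator

For a polynomial $F$ of degree at most $m$, we write, as in [HMP],
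$$\sharp^mF=\mathsf D_{G_1}\cdots\mathsf D_{G_m}F .$$
This is an $m$-linear form in $G_1,\dots,G_m$ with deterministic coefficients. Since $F-\mathsf J_mF$ has degree less than $m$, we have $\sharp^mF=\sharp^m\mathsf J_mF$.

### 5.1. Moments

**Lemma 7.** *Let $F\in\mathcal W_m$ be a polynomial, $m\ge1$, and let $S=\sharp^mF/\sqrt{m!}$. Then $\mathbf ES^2=\mathbf EF^2$ and $\mathbf ES^4\le\mathbf EF^4$.*

*Proof.* Since $F^2$ has degree at most $2m$,
$$\Gamma[F]=\tfrac12\mathsf L(F^2)-F\,\mathsf LF=\sum_{j=0}^{2m}\Big(m-\frac j2\Big)\mathsf J_j(F^2).$$
The coefficients lie in $[0,m]$, so orthogonality gives $\mathbf E[\Gamma[F]^2]\le m\,\mathbf E[F^2\Gamma[F]]$. Integration by parts gives $3\mathbf E[F^2\Gamma[F]]=\mathbf E[\nabla F\cdot\nabla(F^3)]=m\,\mathbf EF^4$. Together with (3), this shows
$$\mathbf E(\mathsf D_GF)^2=\mathbf E\,\Gamma[F]=m\,\mathbf EF^2,\qquad\mathbf E(\mathsf D_GF)^4=3\,\mathbf E[\Gamma[F]^2]\le m^2\,\mathbf EF^4. \tag{6}$$
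For fixed $G$, the polynomial $\mathsf D_GF$ lies in $\mathcal W_{m-1}$, so (6) applies to it conditionally, with $m-1$ in place of $m$. After $m$ steps, $\mathbf E(\sharp^mF)^2=m!\,\mathbf EF^2$ and $\mathbf E(\sharp^mF)^4\le(m!)^2\,\mathbf EF^4$. ∎

### 5.2. Characteristic functions

**Lemma 8.** *For every real polynomial $P$ of degree at most $m$, with $m\geq 1$,*
$$\big|\mathbf E\,e^{iP(N)}\big|^{2^m}\le\mathbf E\exp\big(i(2/m)^{m/2}\,\sharp^mP\big).$$

*Proof.* Let $Y_1,Y_1',\dots,Y_m,Y_m'$ be independent random vectors with any common law, and let $U_j=Y_j-Y_j'$. We claim that
$$\big|\mathbf E\,e^{iP(Y_1+\dots+Y_m)}\big|^{2^m}\le\mathbf E\exp(i\,\mathsf D_{U_1}\cdots\mathsf D_{U_m}P). \tag{7}$$
The lemma is the case $Y_j\sim\mathcal N(0,I_K/m)$.

For $m=1$, (7) is an equality. For $m\ge2$, set $R=Y_1+\dots+Y_{m-1}$ and $\widetilde P(x)=P(x+Y_m)-P(x+Y_m')$. By Cauchy–Schwarz,
$$\big|\mathbf E\,e^{iP(R+Y_m)}\big|^2\le\mathbf E_R\big|\mathbf E_{Y_m}e^{iP(R+Y_m)}\big|^2=\mathbf E_{Y_m,Y_m'}\mathbf E_R\,e^{i\widetilde P(R)}.$$
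By Jensen's inequality, the left side of (7) is then at most $\mathbf E_{Y_m,Y_m'}|\mathbf E_R\,e^{i\widetilde P(R)}|^{2^{m-1}}$. For fixed $Y_m$ and $Y_m'$, Taylor's formula shows that $\widetilde P-\mathsf D_{U_m}P$ has degree at most $m-2$. Applying (7) at order $m-1$ to $\widetilde P$ proves the claim. ∎

## 6. Proof of the main theorems

*Proof of Theorem 2.* If $m=1$, both quantities equal $e^{-t^2/2}$, which is at most $(q/t^2)^{q/2}$. Let $m\ge2$.

We may assume that $F$ is a polynomial. Indeed, take polynomials $F_l\in\mathcal W_{\le m}$ converging to $F$ in $L^2$, rescaled so that $\|\mathsf J_mF_l\|_2=1$. By (1), they satisfy the strict fourth moment inequality for large $l$, and $\Gamma[F_l]\to\Gamma[F]$ in $L^1$. The conclusion thus passes to the limit.

Put $p=2^mq$, $S=\sharp^mF/\sqrt{m!}$ and $\psi(t)=\mathbf E\,e^{itS}$. Lemma 7, applied to $\mathsf J_mF$, shows that $S$ satisfies the hypotheses of Proposition 6. Hence $\psi(t)\le(2^mp/t^2)^{p/2}$.

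Lemma 8 applied to $tF$ gives
$$\big|\mathbf E\,e^{itF}\big|^{2^m}\le\psi(bt),\qquad b^2=m!\,(2/m)^m .$$
Next, $\mathbf E\,e^{-t^2\Gamma[F]/2}=\mathbf E\,e^{it\mathsf D_GF}$ by (3), and this number lies in $[0,1]$. For fixed $G$, the polynomial $t\mathsf D_GF$ has degree at most $m-1$. So Jensen's inequality and Lemma 8 give
$$\big(\mathbf E\,e^{-t^2\Gamma[F]/2}\big)^{2^m}\le\mathbf E_G\big|\mathbf E_N\,e^{it\mathsf D_GF}\big|^{2^{m-1}}\le\psi(b't),\qquad b'^2=m!\Big(\frac2{m-1}\Big)^{m-1}.$$
Since $b'^2\ge b^2\ge(2/e)^m\ge2^{-m}$, both $\psi(bt)$ and $\psi(b't)$ are at most $(4^mp/t^2)^{p/2}$. Taking $2^m$-th roots completes the proof. ∎

*Proof of Theorem 1 and Corollary 3.* Let $(F_n)\subset\mathcal W_{\le m}$ with $\mathsf J_mF_n\to\mathcal N(0,1)$ in law, and fix an integer $s\ge1$. By (2), for large $n$ Theorem 2 applies to $F_n/\|\mathsf J_mF_n\|_2$ with exponent $s$, and $\|\mathsf J_mF_n\|_2\to1$. Thus, for large $n$,
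$$\big|\mathbf E\,e^{itF_n}\big|+\mathbf E\,e^{-t^2\Gamma[F_n]/2}\le C_{m,s}(1+|t|)^{-s},\qquad t\in\mathbb R. \tag{8}$$

For $q\ge1$, Tonelli's theorem gives
$$\mathbf E[\Gamma[F_n]^{-q}]=\frac1{2^{q-1}(q-1)!}\int_0^\infty t^{2q-1}\,\mathbf E\,e^{-t^2\Gamma[F_n]/2}\,dt .$$
So (8) with $s=2q+1$ proves Corollary 3, and (c) as a special case.

For (b), suppose that $F_n\in\mathcal W_m$ converges in law to $\mathcal N(0,1)$, and take $s=q+2$. For large $n$, Fourier inversion gives a density $f_n\in\mathscr C^q$, with
$$\|f_n^{(j)}-\varphi^{(j)}\|_\infty\le\frac1{2\pi}\int_{\mathbb R}|t|^j\,\big|\mathbf E\,e^{itF_n}-e^{-t^2/2}\big|\,dt,\qquad j\le q .$$
The right side tends to $0$ by (8) and dominated convergence. The converse implication is Scheffé's lemma.

If (a) failed for some $q$, there would be $F_n\in\mathcal W_m$ with $d_{\mathrm{FM}}(F_n,\mathcal N(0,1))\le1/n$ and with no density of $\mathscr C^q$-norm at most $n$. This contradicts (b). ∎

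## 7. Multivariate random variables

We prove Theorem 4. As in [HMP], we first treat linear combinations of the coordinates. An integral formula for the determinant then replaces the discretization of the sphere.

### 7.1. Linear combinations

Consider the random seminorm $\ell_n(a)=\|\mathsf D(a\cdot\vec F_n)\|=(a\cdot\Gamma(\vec F_n)a)^{1/2}$ on $\mathbb R^d$. We have $\ell_n(a)\le|a|R_n$, where $R_n=(\operatorname{Tr}\Gamma(\vec F_n))^{1/2}$ is bounded in every $L^p$, $p<\infty$, by (1).

Let $E_j$ be the space of vectors supported on $\{i:m_i\le j\}$. We show by induction on $j$ that
$$\limsup_n\ \sup_{a\in E_j\setminus\{0\}}\mathbf E\big[(|a|/\ell_n(a))^q\big]<\infty,\qquad q\in\mathbb N. \tag{9}$$
There is nothing to prove for $j=0$. For $j\ge1$, write $a\in E_j$ as $b+c$, with $b$ supported on $\{i:m_i=j\}$ and $c\in E_{j-1}$. We first claim that
$$\limsup_n\ \sup_{a\in E_j,\ b\ne0}\mathbf E\big[(|b|/\ell_n(a))^q\big]<\infty,\qquad q\in\mathbb N. \tag{10}$$
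If not, along a subsequence there are $a_n=b_n+c_n$ for which these expectations tend to infinity and $b_n/|b_n|$ converges. The variable $a_n\cdot\vec F_n/|b_n|$ belongs to $\mathcal W_{\le j}$. Its projection on $\mathcal W_j$ is $\sum_i b_{n,i}\mathsf J_{m_i}F_{n,i}/|b_n|$, which converges in law to $\mathcal N(0,1)$. This contradicts Corollary 3.

If $b=0$ or $c=0$, the bound in (9) comes from the induction hypothesis or from (10). Otherwise, $\ell_n(c)\le\ell_n(a)+|b|R_n$ gives
$$\frac{|a|}{\ell_n(a)}\le\frac{|b|}{\ell_n(a)}+\frac{|c|}{\ell_n(c)}\Big(1+R_n\frac{|b|}{\ell_n(a)}\Big).$$
Now (9) follows from (10), the induction hypothesis and Hölder's inequality.

### 7.2. The determinant

Let $M$ be a positive semidefinite $d\times d$ matrix, and let $\sigma$ be the uniform probability on $\mathbb S^{d-1}$. Computing $\int e^{-x\cdot Mx/2}dx$ in polar coordinates gives the identity, valid in $(0,\infty]$,
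$$(\det M)^{-1/2}=\int(a\cdot Ma)^{-d/2}\,d\sigma(a).$$
By Jensen's inequality, for $q\ge1$,
$$\mathbf E\big[(\det\Gamma(\vec F_n))^{-q}\big]\le\int\mathbf E\big[\ell_n(a)^{-2dq}\big]\,d\sigma(a).$$
With (9) for $j=\max_im_i$, this proves the first assertion of Theorem 4.

### 7.3. The densities

The rest is the standard deduction from Malliavin's integration by parts formula [Nu, Proposition 2.1.4 and (2.32)], which we use in the following form. For all $m$, $d$ and every multi-index $\alpha$, there is $q'$ such that
$$|\mathbf E\,\partial^\alpha h(\vec F)|\le C\|h\|_\infty,\qquad\vec F\in\mathcal W_{\le m}^d,\quad h\in C_c^\infty(\mathbb R^d).$$
Here $C$ depends only on $m$, $d$, $\alpha$ and on upper bounds for $\mathbf E|\vec F|^2$ and $\mathbf E[(\det\Gamma(\vec F))^{-q'}]$. The reference assumes that all negative moments are finite. To remove that assumption, add $\varepsilon$ times an independent standard Gaussian vector to $\vec F$, which adds $\varepsilon^2I_d$ to $\Gamma(\vec F)$, and let $\varepsilon\to0$.

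By the first assertion, each derivative of the law of $\vec F_n$ is therefore, for large $n$, a measure of uniformly bounded total variation. In particular, for each $s$ and large $n$, $|\mathbf E\,e^{it\cdot\vec F_n}|\le C_s(1+|t|)^{-s}$.

Suppose that $\vec F_n\to\mathcal N(0,I_d)$ in law, and let $g_n$ be the difference between its density and the Gaussian one. As in Section 6, every derivative of $g_n$ tends to $0$ uniformly. Each derivative is also eventually bounded in $L^1$, and $\|g_n\|_1\to0$ by Scheffé's lemma. Taylor's formula gives
$$\|\partial_ig\|_1\le2\eta^{-1}\|g\|_1+\eta\|\partial_i^2g\|_1,\qquad\eta>0 .$$
Applied successively to $g_n$ and its derivatives, this shows that they all tend to $0$ in $L^1$. Convergence in $L^1$ and $L^\infty$ implies convergence in every $L^p$, which completes the proof of Theorem 4. ∎
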